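\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\casc}{casc}
\DeclareMathOperator{\Casc}{Casc}
\newcommand{\A}{\mathscr A}
\newcommand{\R}{\mathscr R}
\newcommand{\T}{\mathscr T}
\newcommand{\Cf}{\mathscr C^f}
\newcommand{\Ci}{\mathscr C^i}
\newcommand{\Sl}{\mathscr S}
\newcommand{\F}{\mathscr F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Variable Length Memory Chains:\\ a scalar criterion and almost sure uniqueness\\ of the stationary probability measure}
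\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\'enac, Chauvin, No\^us, Paccaut and Pouyanne identified the stationary probability measures of a non-null Variable Length Memory Chain with the solutions of a countable linear system, which they analysed for stable context trees. We count these solutions without stability.

For an arbitrary context tree, we define from explicit positive series a number which is $0$, $1$ or larger than $1$ according as there is no stationary probability measure, exactly one, or several. We then prove that the second case is the typical one on \emph{every} context tree: if the transition distributions are drawn independently from any law on the open simplex, there is almost surely exactly one stationary probability measure. No growth, continuity or moment assumption is made.

Finally, when the tree has finitely many alpha-LIS, convergence of the cascade series is by itself necessary and sufficient for existence and uniqueness. The conjecture of the same authors on the eigenvalue $1$ of their matrix holds for such non-null chains, and is false in general.
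\end{abstract}

\tableofcontents

\section{Introduction}

A Variable Length Memory Chain (VLMC) builds a random word letter by letter. The law of each new letter is determined by a portion of the past, called its context, whose length varies with the past. The contexts are the leaves and the infinite branches of a tree $\T$, and each context $c$ carries a distribution $q_c$ on the alphabet.

This paper is about the number of stationary probability measures of such a chain. As in \cite{CCNPP}, a context tree has at most countably many infinite branches. Its shape is otherwise arbitrary.

Our starting point is the main theorem of C\'enac, Chauvin, No\^us, Paccaut and Pouyanne \cite{CCNPP}, recalled with full definitions in Section~\ref{sec:def}. They attach to each finite context a suffix, its \emph{alpha-LIS}, and a product of transition probabilities, its \emph{cascade}. Sums of cascades define numbers $\kappa_x$ and a matrix $Q$, indexed by the set $\Sl$ of these alpha-LIS. When all transition probabilities are positive, the stationary probability measures correspond to the solutions of
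\begin{equation}\label{eq:system}
v\ge 0,\qquad vQ=v,\qquad \sum_{x\in\Sl}v_x\kappa_x=1 .
\end{equation}
If $\T$ is stable under the shift and the $\kappa_x$ are finite, then $Q$ is stochastic and irreducible, and \cite{CCNPP} counts the solutions by Markov chain theory. For a general tree $Q$ need not be stochastic, and the system is left unsolved. Even for finite $\Sl$, its solvability was only conjectured.

We replace the unknown vector $v$ by an explicit one. The \emph{critical density} $\theta(x)$ is the threshold of convergence of a series of products of transition probabilities, taken over the words in which $x$ has at least a given frequency (Definition~\ref{def:theta}). In the non-null case our results read as follows.

\begin{theo*}
Let $\T$ be any context tree, and let all the $q_c(\alpha)$ be positive.
\begin{itemize}
\item[(a)] The VLMC has no stationary probability measure, exactly one, or several, according as $\sum_{x\in\Sl}\theta(x)\kappa_x$ is $0$, $1$, or larger than $1$.
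\item[(b)] If the $q_c$ are independent and identically distributed, with any law, then almost surely there is exactly one.
\item[(c)] If $\Sl$ is finite, there is exactly one when all the $\kappa_x$ are finite, and none otherwise.
\end{itemize}
\end{theo*}

These are Theorems~\ref{th:crit}, \ref{th:random} and~\ref{th:finite}. Part (a) remains true when some transitions vanish, provided no $q_c$ is a Dirac mass. Part (b), which takes most of the work, says that \eqref{eq:system} has exactly one solution for almost every choice of the parameters. Part (c) was proved in \cite{CCNPP} for stable trees. Its existence statement is the consequence drawn there from Conjecture~5.1, according to which $1$ is a right eigenvalue of $Q$ whenever the terms of the cascade series tend to $0$. We prove this conjecture for non-null chains with finite $\Sl$, and give a non-null counterexample with infinite $\Sl$.

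Let us place these results among earlier ones. Stationary measures of a VLMC are $g$-measures, usually for a discontinuous function $g$. Existence already fails for some non-null chains on the infinite comb \cite{CCPP}, and positive continuous $g$-functions may have several $g$-measures \cite{BK}. Gallo and Paccaut \cite{GP} obtain existence when the discontinuities have negative pressure, and uniqueness under a further square summability condition derived from \cite{JO}. Ferreira, Gallo and Paccaut \cite{FGP} prove existence when $\inf g>0$ and the discontinuities are countable. They prove uniqueness when $\inf g>0$ and the mean context length is finite, or when $g>0$ and the chain, subject to a uniformity condition, consults its initial word only finitely often. This covers trees whose growth rate is small compared with $\inf g$. These uniqueness results limit the weight of long contexts, whereas (b) puts no limit on it.

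Several tools are borrowed. Part (a) rests on Ledrappier's variational principle \cite{Led}, applied to weights close to those defining the pressure in \cite{GP}. Existence in (b) follows the scheme of \cite{FGP}, where one shows that a Ces\`aro limit does not charge the infinite branches. Exploring a random environment until the first repetition is a standard device for random Markov chains, see \cite{BCS}. Renewal words, used in (c), appear in \cite{Gal}.

Section~\ref{sec:def} contains the definitions and the results for a general tree, and Section~\ref{sec:finite} treats finite $\Sl$. The proofs are gathered in Section~\ref{sec:proofs}. Section~\ref{sec:open} lists open problems, and the counterexample is built in the appendix.

\section{Definitions, notations and main results for a general tree}\label{sec:def}

\subsection{Context trees, cascades and the matrix $Q$}

We keep the conventions of \cite{CCNPP}. The alphabet $\A$ has $b\ge2$ letters, $\R$ is the set of right-infinite words, and the shift $\sigma$ erases the first letter of a word. We write $w=u\cdots$ when $u$ is a prefix of $w$, and $\mu(w)$ for the measure of the cylinder $w\R$.

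A \emph{context tree} $\T$ is a tree of words, not reduced to its root, whose nodes have $0$ or $b$ children and whose set $\Ci$ of infinite branches is at most countable. Its set of leaves is $\Cf$, and the \emph{contexts} are the elements of $\Cf\cup\Ci$. A word is \emph{internal} if it is a node with children. Any other word $w$, finite or infinite, has exactly one prefix $\cont(w)$ which is a context.

Given a distribution $q_c$ on $\A$ for each context, the VLMC is the Markov chain on $\R$ that goes from $r$ to $\alpha r$ with probability $q_{\cont(r)}(\alpha)$. It \emph{writes $w$ from $r$} if it goes from $r$ to $wr$ in $|w|$ steps. It is \emph{non-null} if all the $q_c(\alpha)$ are positive.

A non-empty finite word $w=w_1\cdots w_n$ factors as $w=p\,\alpha s$, where $\alpha$ is a letter and $s$ is the longest internal strict suffix (LIS) of $w$. Its \emph{alpha-LIS} and its \emph{cascade} are
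\[
[w]=\alpha s,\qquad \casc(w)=\prod_{1\le k\le |p|}q_{\cont(\sigma^kw)}(w_k).
\]
Thus $\casc(w)$ is the probability of writing $p$ from any word that begins with $[w]$. Let $\Sl=\{[c]:c\in\Cf\}$. For $x\in\Sl$ and $\beta t\in\Sl$, with $\beta$ a letter, put
\[
\kappa_x(k)=\sum_{\substack{c\in\Cf,\ [c]=x\\ |c|=|x|+k-1}}\casc(c),\qquad
\kappa_x=\sum_{k\ge1}\kappa_x(k),\qquad
Q_{x,\beta t}=\sum_{\substack{c\in\Cf,\ [c]=x\\ c=t\cdots}}\casc(\beta c).
\]
The \emph{cascade series converge} if every $\kappa_x$ is finite.

\begin{theo}[main theorem of \cite{CCNPP}]\label{th:source}
Let the VLMC be non-null. If it has a stationary probability measure, the cascade series converge. If they converge, $\pi\mapsto(\pi(x))_{x\in\Sl}$ is a bijection from the stationary probability measures onto the solutions of \eqref{eq:system}.
\end{theo}

From now on, stationary measures are probability measures. We use the following standard facts. A measure is stationary if and only if it is shift-invariant and its first letter, given the remaining word $r$, has law $q_{\cont(r)}$. The ergodic components of a stationary measure are stationary. The atoms of a shift-invariant probability measure are periodic words.

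Hence, if no $q_c$ is a Dirac mass, a stationary measure $\pi$ has no atom and $\pi(\Ci)=0$. For a non-empty word $w$, a letter $\beta$ and an internal word $t$, it then satisfies
\begin{equation}\label{eq:casc}
\pi(w)=\casc(w)\,\pi([w]),\qquad \pi(\beta t)=\sum_{c\in\Cf,\ c=t\cdots}q_c(\beta)\pi(c).
\end{equation}

\subsection{Critical densities and the number of stationary measures}\label{sec:crit}

The cascade of $w$ stops at the first transition that cannot be read in $w$. We skip such transitions instead.

\begin{defi}[complete cascade, critical density]\label{def:theta}
The \emph{complete cascade} of a finite word $w$ is
\[
\Casc(w)=\prod_{k\ge1,\ \sigma^kw\text{ non-internal}}q_{\cont(\sigma^kw)}(w_k).
\]
Let $|w|_u$ be the number of occurrences of $u$ in $w$. The \emph{critical density} of $u$ is
\[
\theta(u)=\inf\Big\{\theta>0:\ \sum_{w:\ |w|_u\ge\theta|w|}\Casc(w)<\infty\Big\}\in[0,1].
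\]
\end{defi}

From any past, the probability of writing $w$ is at most $\Casc(w)$.

\begin{theo}[scalar criterion]\label{th:crit}
Let $\T$ be any context tree, and assume that no $q_c$ is a Dirac mass.
\begin{itemize}
\item[(i)] For every non-internal finite word $u$, one has $\theta(u)=\sup\{\pi(u):\pi\text{ stationary}\}$, where $\sup\emptyset=0$.
\item[(ii)] Let $\Theta=\sum_{x\in\Sl}\theta(x)\kappa_x$, where $0\cdot\infty=0$. Then $\Theta=0$ if there is no stationary measure, $\Theta=1$ if there is exactly one, and $\Theta>1$ if there are several.
\end{itemize}
When $\Theta=1$, the stationary measure is given by \eqref{eq:casc} and $\pi(x)=\theta(x)$, $x\in\Sl$.
\end{theo}

\subsection{Almost every choice of the transitions}\label{sec:random}

Let $\nu$ be a probability measure on the open simplex, that is, on the distributions that charge every letter. Let $\bar q$ be its mean. For instance, $\nu$ may be the normalised Lebesgue measure or any Dirichlet law. The \emph{$n$-truncated chain} is the Markov chain of order $n$ with kernel
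\[
g_n(\alpha\mid r)=
\begin{cases}
q_{\cont(r)}(\alpha)&\text{if }|\cont(r)|\le n,\\
\bar q(\alpha)&\text{otherwise.}
\end{cases}
\]

\begin{theo}[almost sure existence and uniqueness]\label{th:random}
Let $\T$ be any context tree, and let the $q_c$ be independent with law $\nu$. Almost surely, the VLMC has exactly one stationary measure, which is the weak limit of the stationary measures of the truncated chains. In particular, almost surely, the cascade series converge, $\Theta=1$, and \eqref{eq:system} has exactly one solution.
\end{theo}

\begin{rem}
The word ``almost'' cannot be removed, because of the comb \cite{CCPP}. Nor can the open simplex be replaced by the closed one. Indeed, if $\nu$ charges two Dirac masses, a chain of order one has two absorbing states with positive probability.
\end{rem}

\begin{rem}
Take the tree whose finite contexts are the words $0^k1w$ with $k\ge0$ and $|w|=k!$, and let the $q_c(0)$ be uniform on $[1/3,2/3]$. Every word is a factor of an internal word, so no stable context tree contains this tree. The mean context length is infinite, and the chain consults its initial word infinitely often. Thus the uniqueness results of \cite{FGP}, and those of \cite{CCNPP} for stable and stabilizable trees, do not apply.
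\end{rem}

Uniqueness comes from two opposite estimates. After averaging over the contexts longer than $n$, a stationary measure is invariant for the $n$-truncated chain up to an exponentially small error. This holds however slowly the mass of these contexts decays. On the other hand, two copies of the truncated chain can be made to merge at an arbitrarily small exponential cost.

\section{The case of finitely many alpha-LIS}\label{sec:finite}

When $\Sl$ is finite, the countability of $\Ci$ constrains the tree enough to replace stability.

\begin{lem}\label{lem:loops}
Assume that $\Sl$ is finite, and let $L$ exceed the length of the LIS of every finite context.
\begin{itemize}
\item[(i)] For each $v\in\A^L$ there is a non-empty word $t_v$ with the following property: if $uv$ is internal and begins with $v$, then $u$ is a power of $t_v$.
\item[(ii)] Some finite word $e$ is a factor of no internal word.
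\end{itemize}
\end{lem}

\begin{theo}[finite number of alpha-LIS]\label{th:finite}
Let the VLMC be non-null, with $\Sl$ finite.
\begin{itemize}
\item[(i)] The entries of $Q$ are finite. If $\kappa_x(k)\to0$ as $k\to\infty$ for every $x\in\Sl$, then $Q$ has spectral radius $1$. It therefore has non-zero non-negative fixed vectors on both sides.
\item[(ii)] A stationary measure exists if and only if the cascade series converge. It is then unique.
\end{itemize}
\end{theo}

The finiteness of $\Sl$ cannot be dropped, so Conjecture~5.1 of \cite{CCNPP} is false as stated. Since $\Sl$ has no preferred order, the sums in $Qh$ below are required to converge absolutely.

\begin{pro}\label{pro:counter}
There is a non-null VLMC on $\{0,1\}$, with a single infinite context and convergent cascade series, for which $Qh=h$ has no non-zero solution.
\end{pro}

\section{Proofs}\label{sec:proofs}

For a shift-invariant probability measure $\mu$, let $h_N(\mu)$ be the conditional entropy of the first letter given the next $N$ letters. It is continuous in $\mu$ and decreases to the entropy $h(\mu)$. The entropy of a mixture is the mean of the entropies (this follows from \cite[Theorem~8.4]{Wal}). For a word $w$ of length $n$, let $E_w$ be the law of $\sigma^i(w^\infty)$ with $i$ uniform in $\{1,\dots,n\}$. The method of types gives
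\begin{equation}\label{eq:types}
\sum_{|w|=n}e^{-nh_N(E_w)}\le b^N(n+1)^{b^{N+1}} .
\end{equation}
Indeed, the marginal of $E_w$ on $N+1$ letters takes at most $(n+1)^{b^{N+1}}$ values. Each value defines a Markov chain of order $N$, and $e^{-nh_N(E_w)}$ is the probability that this chain writes $w$ from one of its $b^N$ states.

\subsection{Proofs of Section~\ref{sec:crit} (scalar criterion)}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
(i) Call $s$ the supremum. If $0<\theta<s$, some ergodic stationary measure $\pi$ has $\pi(u)>\theta$. Since $\pi(w)\le\Casc(w)$, the ergodic theorem shows that the words of length $n$ contribute at least $1-o(1)$ to the series of Definition~\ref{def:theta}. Hence $\theta(u)\ge s$.

Now let $\theta>s$. Put $f(\alpha r)=q_{\cont(r)}(\alpha)$ if $r\notin\Ci$, and $f(\alpha r)=1$ otherwise. Let $\Phi(\mu)=h(\mu)+\int\log f\,d\mu$, and consider an ergodic $\mu$.
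\begin{itemize}
\item If $\mu(\Ci)=0$, then $-\Phi(\mu)$ is the mean relative entropy, with respect to $q_{\cont(r)}$, of the law of the first letter given the remaining word $r$. So $\Phi(\mu)\le0$, with equality only if $\mu$ is stationary.
\item If $\mu(\Ci)>0$, then $\mu$ lives on a periodic orbit, so $h(\mu)=0$ and $\Phi(\mu)\le0$. As no $q_c$ is a Dirac mass, equality forces the whole orbit to lie in $\Ci$, and then $\mu(u)=0$.
\end{itemize}
In both cases $\Phi(\mu)=0$ implies $\mu(u)\le s$. By ergodic decomposition, $\Phi<0$ on the compact set $F$ of shift-invariant probability measures with $\mu(u)\ge\theta$.

Let $f_N(\alpha r)=\max(f(\alpha r),1/N)$ if $|\cont(r)|\le N$, and $f_N(\alpha r)=1$ otherwise. The continuous functions $\Phi_N(\mu)=h_N(\mu)+\int\log f_N\,d\mu$ decrease to $\Phi$. The compact sets $F\cap\{\Phi_N\ge-1/N\}$ decrease and have empty intersection, so $\Phi_N<-1/N$ on $F$ for some $N$. If $|w|=n$ and $|w|_u\ge\theta n$, then $E_w\in F$ and
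\[
\Casc(w)\le N^N\exp\Big(n\int\log f_N\,dE_w\Big)\le N^Ne^{-n/N}e^{-nh_N(E_w)} .
\]
Here $N^N$ accounts for the last $N$ positions of $w$. By \eqref{eq:types} the series converges, so $\theta(u)\le s$.

(ii) The elements of $\Sl$ are non-internal, so (i) and \eqref{eq:casc} give $\Theta=\sum_{c\in\Cf}\sup_\pi\pi(c)$. This is $0$ if there is no stationary measure. Otherwise, each of them satisfies $\sum_c\pi(c)=1$. Thus $\Theta\ge1$, with equality if and only if they all agree on the finite contexts. By \eqref{eq:casc}, they then coincide.
\end{proof}

\subsection{Proofs of Section~\ref{sec:random} (random transitions)}

Let $\PP$ be the law of $q=(q_c)_c$, and let $\chi=\min_\alpha\bar q(\alpha)>0$. A finite context $c$ is \emph{$\delta$-bad} if $\min_\alpha q_c(\alpha)<\delta$. A finite context which is not $\delta$-bad gives every letter probability at most $1-\delta$. Put
\[
\beta_\delta=\sup_{w\neq\emptyset}\ \frac1{|w|}\sum_{c\ \delta\text{-bad}}|w|_c .
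\]
For a sequence $X=(X_i)_{i\in\mathbb Z}$ of letters, write $X_i^j=X_i\cdots X_j$ and $C_i=\cont(X_{i+1}X_{i+2}\cdots)$. Time thus runs from right to left, and $C_i$ is the context of $X_i$. We denote entropy, mutual information and relative entropy by $H$, $I$ and $D$. We use the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\int\phi\,dP\le D(P\|P')+\log\int e^\phi\,dP' .
\end{equation}

The first lemma bounds the information that a stationary process can carry about $q$, over all scales together.

\begin{lem}\label{lem:info}
Partition $\Cf$ into levels $j\ge1$. Let $q^{(j)}$ be the family of the $q_c$ of level $j$, and let $\F_j$ be generated by the first $j$ levels. Under $\bP$, let $q$ have law $\PP(\cdot\mid G)$, where $\PP(G)>0$, and let $Y$ be a finite-valued process which is stationary given $q$. Let $(T_j)$ be a non-decreasing sequence of positive integers. Let $\phi_j=\phi_j(Y_1^{T_j},q^{(j)})$ be integrable, with $\EE\,e^{\phi_j(y,q^{(j)})}\le1$ for each fixed $y$. Then, for $0\le n<n'$,
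\[
\sum_{j=n+1}^{n'}\frac{\bE\phi_j+\log\PP(G)}{T_j}\le\frac{H(Y_1^{T_{n+1}}\mid\F_n)}{T_{n+1}}-\lim_{T\to\infty}\frac{H(Y_1^T\mid q)}T .
\]
\end{lem}

\begin{proof}
Let $H_j(T)=H(Y_1^T\mid\F_j)/T$. By stationarity it is non-increasing in $T$, and it is at least the limit in the statement. Apply \eqref{eq:DV} to the law of $q^{(j)}$ given $(Y_1^{T_j},\F_{j-1})$, against its law under $\PP$. By the chain rule, the mean relative entropy of these two laws is at most $I(q^{(j)};Y_1^{T_j}\mid\F_{j-1})-\log\PP(G)$. Therefore
\[
\frac{\bE\phi_j+\log\PP(G)}{T_j}\le H_{j-1}(T_j)-H_j(T_j)\le H_{j-1}(T_j)-H_j(T_{j+1}),
\]
and the right-hand side telescopes.
\end{proof}

\begin{lem}\label{lem:bad}
Almost surely, $\beta_\delta\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $\eps\in(0,1)$ bound the probability that a context is $\delta$-bad. We prove that
\begin{equation}\label{eq:beta}
\EE\beta_\delta\le\frac{13\log b}{\log(1/\eps)} .
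\end{equation}
This suffices, because $\beta_\delta$ is monotone in $\delta$ and $\eps$ may tend to $0$ with $\delta$. Choose measurably a word $w$ which nearly attains the supremum. Given $q$, let $X$ be the stationary periodic process with law $E_w$. It is enough to bound $\bP(C_0\text{ bad})$ by the right-hand side of \eqref{eq:beta}.

Give level $j$ to the finite contexts whose least period lies in $[2^{j-1},2^j)$, the length of a word being counted as a period. Take $T_j=2^{j+2}$. Let $B_j$ be the set of contexts of level $j$ among $C_0,\dots,C_{2^{j-1}-1}$. None of them occurs twice in this list, since it would then have a period smaller than $2^{j-1}$.

We claim that $X_1^{T_j}$ leaves at most $2^j$ possibilities for $B_j$. By the theorem of Fine and Wilf \cite{Lot}, all periods less than $2^j$ of the word $X_{2^{j-1}}^{T_j}$ define the same continuation to the right. Let $\tilde X$ be $X_1^{T_j}$ followed by this continuation, or by a fixed word if there is no such period. A context of $B_j$ which extends beyond position $T_j$ covers $[2^{j-1},T_j]$, so it follows $\tilde X$. Hence $B_j$ consists of those contexts of level $j$, read at the same positions in $\tilde X$, which end before the first disagreement between $X$ and $\tilde X$. As the place of this disagreement varies, these sets are nested. There are thus at most $2^{j-1}+1\le2^j$ of them.

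Summing over these possible sets $B$, put
\[
\phi_j=\log\Big(2^{-j}\sum_B\prod_{c\in B}\tfrac12\,\eps^{-\ind\{c\text{ bad}\}}\Big).
\]
Each factor has $\PP$-mean at most $1$, so Lemma~\ref{lem:info} applies with $Y=X$, $n=0$ and $\PP(G)=1$. Keeping only the term $B=B_j$ gives
\[
\frac{\bE\phi_j}{T_j}\ge\frac{\log(1/\eps)}8\,\bP(C_0\text{ bad, of level }j)-\frac{\log2}8\,\bP(C_0\text{ of level }j)-\frac{j\log 2}{2^{j+2}} .
\]
Summing over $j$, we get $\log(1/\eps)\,\bP(C_0\text{ bad})\le8\log b+5\log2\le13\log b$.
\end{proof}

\begin{lem}\label{lem:tight}
Fix $q$ such that $\beta_\delta\to0$. Let $m_n\le n$ tend to infinity. Start the $m_n$-truncated chain from any law on $\R$, possibly depending on $n$, and let $\bar\mu_n$ be the mean of its laws at times $0,\dots,n-1$. Then every limit point of $(\bar\mu_n)$ is atomless and stationary for the VLMC.
\end{lem}

\begin{proof}
A limit point $\mu$ is shift-invariant. Let $\delta\le\chi$. The contexts of length at most $m_n$ used in the first $n$ steps lie in a word of length $2n$, so at most $2\beta_\delta n$ of these steps use a bad context. Hence at most $4\beta_\delta n$ blocks of $\ell$ consecutive steps have a majority of bad steps.

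Fix $p$. The probability that a given block has no such majority, and that each of its steps copies the letter written $p$ steps before, is at most $(1-\delta)^{\ell/2}$. The words of period $p$ therefore have $\mu$-measure at most $4\beta_\delta+(1-\delta)^{\ell/2}$. Letting $\ell\to\infty$ and then $\delta\to0$ shows that $\mu$ has no atom.

For non-internal $w$, passing to the limit gives $\mu(\alpha w)=q_{\cont(w)}(\alpha)\mu(w)$. Since $\mu$ vanishes on countable sets, it is stationary.
\end{proof}

The last lemma concerns the tree alone. A word $w$ is \emph{$N$-quiet} if the contexts of length at most $N$ have, in total, at most $|w|/N$ occurrences in $w$.

\begin{lem}\label{lem:words}
\begin{itemize}
\item[(i)] For every $\gamma>0$ and every large enough $N$, the number of $N$-quiet words of length $n$ is $O(e^{\gamma n})$.
\item[(ii)] There are an integer $L$ and distinct words $t_0,t_1$ of equal length such that no factor of length $L$ of a concatenation of copies of $t_0$ and $t_1$ is internal.
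\end{itemize}
\end{lem}

\begin{proof}
(i) Consider the shift-invariant probability measures with $\mu(|\cont|\le N)\le2/N$ and $h_N(\mu)\ge\gamma/2$. They form compact sets which decrease with $N$. A measure in all of them would have positive entropy and live on the countable set $\Ci$, which is impossible. So these sets are empty for large $N$. A quiet word $w$ of length at least $N^2$ has $E_w(|\cont|\le N)\le2/N$, hence $h_N(E_w)<\gamma/2$. Now apply \eqref{eq:types}.

(ii) The Sturmian subshifts on two letters are minimal, aperiodic, pairwise disjoint and uncountably many \cite{Lot}. One of them is therefore disjoint from $\Ci$. By compactness, for some $L$, none of its factors of length $L$ is internal. The graph whose vertices and edges are its factors of lengths $L$ and $L+1$ is strongly connected and is not a cycle. So it has two distinct closed walks of equal length from the same vertex. Take for $t_0,t_1$ the words spelled by these walks.
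\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Lemmas~\ref{lem:bad} and~\ref{lem:tight} give existence. Once uniqueness is known, they also give the convergence of the truncations. Assume then that uniqueness fails with positive probability.

\medskip\noindent
\emph{Step 0: choice of the constants.} By the Jankov--von Neumann selection theorem, we may choose on that event two distinct ergodic stationary measures $\pi,\pi'$, measurably in $q$. On an event $G$ of positive probability, $\pi(u)<\tau<\pi'(u)$ for a fixed word $u$ and a fixed rational $\tau$. Put $\Lambda=\log(2/\chi)$, and choose $0<\eps\le\chi/2$ such that
\begin{equation}\label{eq:eps}
2e^{32\Lambda}\eps^{1/8}\le\tfrac12 .
\end{equation}
Shrinking $G$ while keeping its probability positive, choose in this order:
\begin{itemize}
\item $\delta\le\chi$ such that a context is $\delta$-bad with probability at most $\eps$, and $\beta_\delta\le1/24$ on $G$;
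\item $N\ge L$, with $L$ as in Lemma~\ref{lem:words}(ii), such that Lemma~\ref{lem:words}(i) holds with $\gamma=\delta/16$, and such that on $G$ both $\pi$ and $\pi'$ give $\{|\cont|\le N\}$ a mass larger than $1/N$;
\item $\delta'>0$ such that on $G$ no context of length at most $N$ is $\delta'$-bad.
\end{itemize}
From now on, bad means $\delta$-bad and quiet means $N$-quiet. With $\rho=(1-\delta')^{1/N}$, we have uniformly on $G$
\begin{equation}\label{eq:notquiet}
\Casc(w)=O(\rho^{|w|})\quad\text{if $w$ is not quiet.}
\end{equation}

Under $\bP$, let $q$ have law $\PP(\cdot\mid G)$ and, given $q$, let $X$ be the two-sided stationary process with law $\pi$. The level of a context is now its length. Let $\mu_n$ and $\mu_n'$ be the marginals on $\A^n$ of $\bE[\pi\mid\F_n]$ and $\bE[\pi'\mid\F_n]$. Let $P_n$ be the transition matrix of the $n$-truncated chain on $\A^n$. The symbol $\omega_n$ denotes deterministic quantities which decay exponentially in $n$.

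\medskip\noindent
\emph{Step 1: an entropy estimate.} Fix a large $n$. Put $M_i=1$ if $C_i$ is bad, not quiet and longer than $n$, and $M_i=0$ otherwise. In the first case we say that $i$ is \emph{marked}. Let $Y_i=(X_i,M_i)$. On $\A\times\{0,1\}$, define
\[
\tilde q_c(\alpha,\iota)=q_c(\alpha)\,\ind\big\{\iota=\ind\{c\text{ bad}\}\big\},\qquad \hat q=\EE\tilde q_c .
\]
Symbols of zero $\hat q$-mass never occur and are discarded. Note that $\hat q(\alpha,0)\ge\chi/2$.

Let $r_n(\alpha,\iota\mid X_1^n)$ equal $q_{C_0}(\alpha)\ind\{\iota=0\}$ if $|C_0|\le n$, and $\hat q(\alpha,\iota)$ otherwise. This kernel is $\F_n$-measurable, its first marginal is $g_n$, and it produces a mark with probability at most $\eps$. Consider the finite mean relative entropy
\[
\Delta_n=-\bE\log r_n(Y_0\mid X_1^n)-H(Y_0\mid Y_1^{2n},\F_n)\ge0 .
\]
We claim that
\begin{equation}\label{eq:step1}
\Delta_n\le\Lambda u_n+\omega_n,\qquad\text{where } u_n=\bP(X_1^\ell\text{ is quiet for some }\ell>n).
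\end{equation}

Let $\bar h=\bE h(\pi)=-\bE\log q_{C_0}(X_0)$ and $\psi_i=\log\big(q_{C_i}(X_i)/\hat q(Y_i)\big)$. The variable $\psi_i$ is integrable and bounded above by a constant, and
\begin{equation}\label{eq:cross}
-\bE\log r_n(Y_0\mid X_1^n)=\bar h+\bE[\psi_0;\ |C_0|>n].
\end{equation}
The quiet contexts contribute at most $\Lambda u_n$ to the last expectation.

For the others, take $T_j=\lceil\rho^{-j/2}\rceil$. For $j>n$, consider the indices $1\le i\le T_j-j$ such that $X_{i+1}^{i+j}$ is a non-quiet context with no other occurrence further right in $X_1^{T_j}$. Let $\phi_j$ be the sum of $\log(\tilde q_{C_i}(Y_i)/\hat q(Y_i))$ over these indices. The contexts involved are distinct, so the hypothesis of Lemma~\ref{lem:info} holds. Under $\bP$, the summands are the $\psi_i$.

For $d\ge1$, the equation $X_1^j=X_{d+1}^{d+j}$ determines $X_1^j$ from $X_{j+1},X_{j+2},\dots$. By \eqref{eq:notquiet}, it holds with $X_1^j$ non-quiet with probability $O(\rho^j)$. Since $\psi_i$ is bounded above,
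\[
\bE[\psi_0;\ |C_0|=j,\ C_0\text{ not quiet}]\le\frac{\bE\phi_j}{T_j}+O\Big(\frac j{T_j}+T_j\rho^j\Big).
\]
Sum over $j>n$ and apply Lemma~\ref{lem:info}. The entropy rate of $Y$ given $q$ is at least $\bar h$, and $H(Y_1^T\mid\F_n)\le2n\log(2b)+T\,H(Y_0\mid Y_1^{2n},\F_n)$. We obtain
\[
\bE[\psi_0;\ |C_0|>n,\ C_0\text{ not quiet}]\le H(Y_0\mid Y_1^{2n},\F_n)-\bar h+\omega_n .
\]
With \eqref{eq:cross}, this proves \eqref{eq:step1}.

\medskip\noindent
\emph{Step 2: long quiet words are rare.} Let $V_i=\ind\{M_i+\dots+M_{i+n-1}\ge n/8\}$. We first show that
\begin{equation}\label{eq:step2}
u_n\le16\,\bE V_1+\omega_n .
\end{equation}
Call an interval $K$ of integers \emph{admissible} if $K\subset[1,2|K|]$ and the word $X_K$ is quiet. By the ergodic theorem and the choice of $N$, almost surely there are finitely many admissible intervals. On the event defining $u_n$, let $K$ be a longest one. Then $|K|>n$.

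A given interval of length $\ell$ carries a quiet word, and has at least $\ell/8$ indices $i$ with $C_i$ not bad, with probability $O(e^{\delta\ell/16}(1-\delta)^{\ell/8})=O(e^{-\delta\ell/16})$. So, outside an event of probability $\omega_n$, the context $C_i$ is bad for at least $7|K|/8$ indices $i\in K$.

The contexts $C_i$, $i\in K$, which are shorter than $2|K|$ lie in a word of length $3|K|$. As $\beta_\delta\le1/24$, they account for at most $|K|/8$ of these indices. The other $C_i$, $i\in K$, are not quiet, for otherwise $[i+1,i+|C_i|]$ would be a longer admissible interval. Hence $K$ contains at least $3|K|/4$ marks.

At most $2|K|$ intervals of length $n$ meet $K$, and together they count each of these marks $n$ times. Therefore $V_i=1$ for at least $|K|/2$ indices $i\in(-2|K|,2|K|]$. The mean of $V$ on one of the two halves of this range is then at least $1/8$. The maximal ergodic inequality, applied in both directions, gives \eqref{eq:step2}.

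Next, given $\F_n$ and $Y_{n+1}^{2n}$, compare the law of $Y_1^n$ with the law generated by the kernel $r_n$. By the chain rule, their mean relative entropy is at most $n\Delta_n$. Under the second law, $V_1=1$ has probability at most $2^n\eps^{n/8}$. So \eqref{eq:DV} with $\phi=32\Lambda nV_1$, together with \eqref{eq:eps}, gives
\[
32\Lambda\,\bE V_1\le\Delta_n+2^{-n}.
\]
Combining this with \eqref{eq:step1} and \eqref{eq:step2} yields $\Delta_n\le\Delta_n/2+\omega_n$. Thus $\Delta_n$ decays exponentially.

By Pinsker's inequality and stationarity, $\bE\|\mu_nP_n-\mu_n\|_1\le\sqrt{2\Delta_n}$. The same argument applies to $\pi'$. Hence there is $c_0>0$ such that, with $\bP$-probability tending to $1$,
\begin{equation}\label{eq:almostinv}
\|\mu_nP_n-\mu_n\|_1+\|\mu_n'P_n-\mu_n'\|_1\le e^{-c_0n}.
\end{equation}

\medskip\noindent
\emph{Step 3: two truncated chains can merge.} Take $t_0,t_1$ from Lemma~\ref{lem:words}(ii), and define $c_1>0$ by
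\[
e^{-c_1}=\max\big\{(1-\delta)^{1/4},\,2^{-1/(2|t_0|)}\big\}.
\]
Fix $\eta\in(0,1)$ with $\eta\,(c_1/4+\log(1/\delta'))<c_0/2$. Choose even integers $k=k(n)$ such that $m=k|t_0|\sim\eta n$, and put $R=P_n^{\,n+m}$. Given $\F_n$, let $(y,y')$ have law $\mu_n\otimes\mu'_n$. We prove that, with probability tending to $1$,
\begin{equation}\label{eq:overlap}
\sum_{w\in\A^n}\min\big(R(y,w),R(y',w)\big)\ge e^{-c_0n/2}.
\end{equation}

A \emph{path} is a word $W=wz$ with $w\in\A^n$ and $z\in\{t_0,t_1\}^k$. Its \emph{windows} are the words $W_{i+1}^{i+m}$, $1\le i\le n$. In a \emph{reference path}, $z$ is uniform and $w$ is written from $z$ by the $m$-truncated chain. Let $J(w)$ be the number of $1\le i\le n$ such that $\sigma^iw$ is internal, and let $\bar J$ be its mean for a reference path. Let $A_n\in\F_m$ be the event that the following two conditions hold:
\begin{itemize}
\item[(A)] the $m$-truncated chain writes any given word of length $m/2$, from any past, with probability at most $(1-\delta)^{m/4}$;
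\item[(B)] $\chi^{\bar J}\ge e^{-c_1m/8}$.
\end{itemize}
Condition (A) holds on $G$, because at most $3m\beta_\delta/2\le m/16$ of the steps use a bad context. With the notation of Lemma~\ref{lem:tight}, $\bar J/n\le\ell/n+\bar\mu_n(|\cont|>\ell)$ for every $\ell$. Limit points of $\bar\mu_n$ do not charge $\Ci$, so $\bar J=o(n)$ almost surely. Thus $\bP(A_n)\to1$.

On $A_n$, two given windows, taken from one reference path or from two independent ones, coincide with probability at most $e^{-c_1m}$. To see this, consider the leftmost of the two windows, or either of them if the paths are different. It contains $m/2$ consecutive letters of $w$, or else the first half of $z$. The coincidence determines these letters from those on their right and from the other path, so it has probability at most $(1-\delta)^{m/4}$ or $2^{-k/2}$. Consequently, two independent reference paths have a repetition among their $2n$ windows with probability at most $4n^2e^{-c_1m}$.

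For the moment let $y,y'\in\A^n$ be deterministic, and put
\[
Z(y,y')=\sum_{\text{paths }W}Z_W,\qquad
Z_W=2^{-k}\prod_{i=1}^n\min\big\{g_n(w_i\mid(\sigma^iW)y),\ g_n(w_i\mid(\sigma^iW)y')\big\}.
\]
Work under $\PP(\cdot\mid\F_m)$, on $A_n$. The $i$-th factor of $Z_W$ depends only on those $q_c$ for which the $i$-th window is a strict prefix of $c$. So factors with distinct windows are independent.

If the two terms of the $i$-th minimum come from the same distribution, the mean of this factor is $g_m(w_i\mid\sigma^iW)$. This is the case whenever $\sigma^iw$ is non-internal. Otherwise the two terms are independent, each of mean $\bar q(w_i)=g_m(w_i\mid\sigma^iW)$. Their minimum is at least their product, so its mean is at least $\chi\,g_m(w_i\mid\sigma^iW)$. Keeping only the paths without repetition and using Jensen's inequality, we find for large $n$
\[
\EE[Z\mid\F_m]\ge\chi^{\bar J}-4n^2e^{-c_1m}\ge2e^{-c_1m/4}.
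\]

Only pairs of paths with a common window contribute to the conditional variance of $Z$, and $Z_W$ is at most $2^{-k}$ times the probability that the $n$-truncated chain writes $w$ from $zy$. So the variance is at most the probability of a repeated window when two paths are generated in this way, independently, with the same random $q$. Reveal their letters one at a time. Until the first repetition, every context longer than $m$ is new, so the letters have conditional law $g_m$. This probability is therefore the same as for reference paths, and is at most $4n^2e^{-c_1m}$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\PP\big(A_n\cap\{Z(y,y')<e^{-c_1m/4}\}\big)\le4n^2e^{-c_1m/2}.
\end{equation}

Return to the random pair $(y,y')$. Since $h(\bE\pi)=\bE h(\pi)$,
\[
I(y;\F_n)\le H(X_1^n)-H(X_1^n\mid q)=o(n),
\]
and likewise for $y'$. Compare the joint law of $((q_c)_{|c|\le n},y,y')$ with the product of $\PP$ and the law of $(y,y')$. By conditional independence, their relative entropy is at most $I(y;\F_n)+I(y';\F_n)-\log\PP(G)=o(n)$. Apply \eqref{eq:DV} with $\phi$ equal to $c_1m/3$ times the indicator of the event in \eqref{eq:cheb}. It follows that $Z(y,y')\ge e^{-c_1m/4}$ with probability tending to $1$.

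It remains to pay for writing $z$. For each of the finitely many words of length $L$, the probability that the $n$-truncated chain writes it from $X_1^n$ is almost surely eventually constant in $n$, and positive. With probability tending to $1$, all these words are thus written from $y$, and from $y'$, with probability at least $1/n$. After its first $L$ steps, the writing of $z$ uses only contexts of length at most $L\le N$, so each step has probability at least $\delta'$. The left-hand side of \eqref{eq:overlap} is then at least $n^{-1}\delta'^{\,m}Z(y,y')$. The choice of $\eta$ gives \eqref{eq:overlap}.

\medskip\noindent
\emph{Step 4: conclusion.} Let $\xi=\mu_n-\mu_n'$, and let $a$ be the common mass of its positive and negative parts $\xi^\pm$. By the ergodic theorem, the words in which $u$ has frequency less than $\tau$ asymptotically separate $\mu_n$ from $\mu'_n$. So $a\to1$ in probability. We have
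\[
\xi R=\frac1a\sum_{y,y'}\xi^+(y)\,\xi^-(y')\,\big(R(y,\cdot)-R(y',\cdot)\big),\qquad \xi^+\otimes\xi^-\le\mu_n\otimes\mu'_n .
\]
By Step~3, with probability tending to $1$, the pairs satisfying \eqref{eq:overlap} have $\xi^+\otimes\xi^-$-mass at least $1/2$. In that case $\|\xi R\|_1\le\|\xi\|_1-e^{-c_0n/2}$. But \eqref{eq:almostinv} gives $\|\xi R-\xi\|_1\le2ne^{-c_0n}$. For large $n$ this is a contradiction.
\end{proof}

\subsection{Proofs of Section~\ref{sec:finite} (finitely many alpha-LIS)}

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
(i) If $|v|=L$ and both $uv$ and $vw$ are internal, then $uvw$ is internal. Otherwise $u$ would be non-empty, and $uvw'$ would be a context for some prefix $w'$ of $w$. This context would have the internal strict suffix $vw'$, of length at least $L$, which is impossible.

It follows that the words $u$ such that $uv$ is internal and begins with $v$ are closed under concatenation. If two of them satisfied $uu'\ne u'u$, the infinite products of $uu'$ and $u'u$ would give uncountably many infinite branches. So they commute, and they are all powers of one word $t_v$.

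(ii) Let $e=e_1e_2$, where $e_1$ is a factor of none of the finitely many words $t_v^\infty$, and $e_2$ contains all words of length $L$. Suppose that an internal word contains $e$, and let $v$ be its prefix of length $L$. It then has a prefix $uv$ with $u$ containing $e_1$. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
\emph{The entries of $Q$ are finite.} Let $x,\beta t\in\Sl$. Start the chain from a word beginning with $x$, and let $W_k$ be the word written in $k$ steps, followed by $x$. Then $Q_{x,\beta t}$ is at most the mean number of times $k$ at which $W_k$ is a context beginning with $t$ and the next letter is $\beta$.

At most $L$ of these times have $|W_k|\le L$. Sort the others by the prefix $v\in\A^L$ of $W_k$, which begins with $t$. Suppose that the first time with a given $v$ is followed by $j\ge1$ others. By Lemma~\ref{lem:loops}(i), the chain writes $t_v^j$ just after the first one; moreover $t_v$ ends with $\beta$, and $v$ is a prefix of $t_v^\infty$. In doing so the chain makes at least $j-1$ prescribed steps from words that begin with the non-internal word $\beta t$. Each has probability at most $\max_\alpha q_{\cont(\beta t)}(\alpha)<1$. The number of times thus has a geometric tail.

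\emph{The spectral radius is at most $1$.} Let $x$ be the alpha-LIS of any word. The interpretation of cascades as probabilities gives, for every $n$,
\begin{equation}\label{eq:mass}
\sum_{|w|=n,\ [w]=x}\casc(w)\le1 .
\end{equation}
For $y\in\Sl$ and $0<z\le1$, put
\[
\Gamma_{x,y}(z)=\sum_{w=y\cdots,\ [w]=x}z^{|w|-|x|}\casc(w).
\]
Define $Q(z)$ like $Q$, multiplying each term $\casc(\beta c)$ by $z^{|\beta c|-|[c]|}$. For a finite context $c$ and a finite word $u$, the definition of the LIS gives
\begin{equation}\label{eq:split}
[cu]=\big[[c]u\big],\qquad\casc(cu)=\casc(c)\casc([c]u).
\end{equation}
Let $y=\beta t$, and let $w$ be counted in $\Gamma_{x,y}$. Either $\sigma w$ is internal and $w=x$, or $w=\beta cu$ for a unique context $c=t\cdots$. By \eqref{eq:split}, the row $\Gamma_{x,\cdot}$ satisfies $\Gamma_{x,\cdot}(z)=\ell_x+\Gamma_{x,\cdot}(z)Q(z)$, where $\ell_x(y)=\ind\{x=y\cdots\}$. The power series $Q(z)$ has no constant term, so
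\begin{equation}\label{eq:green}
\Gamma_{x,\cdot}(z)=\ell_x\sum_{j\ge0}Q(z)^j .
\end{equation}
For $z<1$ the left-hand side is finite by \eqref{eq:mass}. Taking $x\in\Sl$ shows that $Q(z)$ has spectral radius less than $1$. Now let $z\to1$.

\emph{The spectral radius is at least $1$ when all $\kappa_x(k)$ tend to $0$.} Suppose that it is less than $1$. Start the chain from a word beginning with the word $e$ of Lemma~\ref{lem:loops}, and let $W_k$ be the word written in $k$ steps, followed by $e$. Then $W_k$ is non-internal, $[W_k]=[e]$, and each possible value $w$ has probability $\casc(w)/\casc(e)$. By \eqref{eq:green} with $x=[e]$ and $z=1$, almost surely only finitely many $W_k$ begin with an element of $\Sl$. Choose $k_0$ such that, with probability at least $1/2$, this never happens for $k>k_0$.

Write $\cont(W_k)=c=p\,[c]$. If $|p|\le k$, then $W_{k-|p|}$ begins with $[c]$. So $k-k_0\le|p|\le k+|e|$ on the above event. By \eqref{eq:split} and \eqref{eq:mass}, the probability that $\cont(W_k)$ is a given context $c$ is at most $\casc(c)/\casc(e)$. Hence, for $k\ge k_0$,
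\[
\frac12\le\frac1{\casc(e)}\sum_{x\in\Sl}\ \sum_{j=k-k_0}^{k+|e|}\kappa_x(j+1).
\]
The right-hand side tends to $0$, which is a contradiction. The Perron--Frobenius theorem completes the proof of (i).

\emph{Proof of (ii).} If the cascade series converge, (i) provides a non-zero non-negative left-fixed vector. It can be normalised to solve \eqref{eq:system}, because $\Sl$ is finite. So Theorem~\ref{th:source} gives the equivalence.

Finally, from a past beginning with $e$, the law of all the letters written afterwards does not depend on the rest of that past. By non-nullness, every stationary measure charges $e\R$. Two ergodic stationary measures therefore give the same frequency to every word, and they coincide.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Mixing of the typical chain}

Theorem~\ref{th:random} says nothing about convergence in distribution of the untruncated VLMC. Is its stationary measure almost surely Bernoulli? On which trees is it almost surely weak Bernoulli?

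\subsection{Uncountably many infinite branches}

All three theorems use the countability of $\Ci$. Suppose that $\Ci$ is uncountable, that the finite contexts receive independent distributions with law $\nu$, and that the infinite ones receive $\bar q$. Does the conclusion of Theorem~\ref{th:random} on existence and uniqueness still hold?

\section{Appendix: an example in which $Q$ has no right-fixed vector}

We prove Proposition~\ref{pro:counter}.

\emph{The tree.} Read a word on $\{0,1\}$ from left to right while keeping a stack of frames, initially empty. Each frame has a label and a number of credits.
\begin{itemize}
\item A letter $1$ ending a run of exactly $k\ge0$ zeros pushes a frame with label $k$ and $k$ credits.
\item A letter $0$ bringing the current run to length $k$ removes the top frame if its label is $k$.
\item A frame without credit is removed at once. Whenever a frame is removed, the frame beneath it loses one credit.
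\end{itemize}
The context of the word is the prefix that has been read when the first frame is removed.

Labels decrease strictly from the bottom of the stack to its top. By induction on $k$, a frame of label $k$ lives for a bounded number of letters. So finitely many contexts begin with $0^k1$, and $0^\infty$ is the only infinite context.

The lifetime of a frame depends only on its label and on the following letters, and lowering the label cannot lengthen it. At the end of a context all frames have been removed. Hence every suffix of a context which contains a $1$ is non-internal. Since each $0^i10^i$ is a context, $\Sl=\{10^i:i\ge0\}$. We index $Q$ and $\kappa$ by $i$.

\emph{The transitions.} Let $f_0=1/4$ and $f_k=\eta\,8^{-k^2}$ for $k\ge1$, with $\eta>0$ small. Put $F=\sum_kf_k<1$. For a context $c=0^k1\cdots$, set
\[
q_c(1)=\frac{f_k}{1-f_0-\dots-f_{k-1}},
\]
and let $q_{0^\infty}$ be uniform. The chain is non-null, and after a $1$ it writes $10^k$ with probability $f_k$. For a context $c=0^{k_0}10^{k_1}1\cdots0^{k_m}10^i$ we thus have
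\[
\casc(1c)=f_{k_0}f_{k_1}\cdots f_{k_m},\qquad\casc(c)\le f_{k_1}\cdots f_{k_m}.
\]
If $k_0>i$, the first frame was removed for lack of credit, so $m\ge k_0$. Up to finitely many terms, $\kappa_i$ is therefore at most $\sum_{k_0}\sum_{m\ge k_0}F^m<\infty$. The cascade series converge.

\emph{The matrix.} The entry $Q_{ij}$ is the sum of $\casc(1c)$ over the contexts that end with $10^i$ and have $k_0\ge j$. In particular,
\[
Q_{0j}\le\frac1{1-F}\sum_{k\ge j}f_k .
\]
Let $i\ge1$, and let $c=c'0^i$ be such a context, so that $c'$ ends with $1$. Reading $0^i$ empties the stack left by $c'$. Hence, in that stack, each frame with label larger than $i$ has exactly one credit. The other frames have at most $1+\dots+i\le i^2$ credits in total. Each further letter $1$ read after $c'$ takes one credit from the top frame. So $c'1^r$ is a context for some $1\le r\le i^2$, and $\casc(1c'1^r)=4^{-r}\casc(1c)$.

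For fixed $i$, the map $c\mapsto c'1^r$ preserves $k_0$ and is at most $i^2$-to-one. Consequently
\[
Q_{ij}\le a_iQ_{0j},\qquad\text{where } a_0=1\text{ and }a_i=i^24^{i^2}\text{ for }i\ge1 .
\]
Moreover,
\[
\sum_{j\ge0}a_jQ_{0j}\le\frac1{1-F}\Big(F+2\eta\sum_{j\ge1}j^22^{-j^2}\Big).
\]
This bound tends to $1/3$ as $\eta\to0$. Fix $\eta$ so that it is at most $1/2$.

Suppose that $Qh=h$, and let $S=\sum_jQ_{0j}|h_j|<\infty$. Then $|h_i|\le a_iS$ for all $i$, so $S\le S/2$. Hence $S=0$ and $h=0$. \qed

\end{document}
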